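# A short proof of Taubes's theorem on pseudoholomorphic curves for self-dual harmonic 2-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taubes proved that if a closed 4-manifold has a nonzero Seiberg–Witten invariant, then the zero set of a self-dual harmonic 2-form bounds a pseudoholomorphic subvariety. We prove this from textbook results. One energy identity and the div–curl lemma replace the pointwise curvature estimates and the monotonicity formula. We also give a short proof of the regularity theorem that turns the limit current into a curve.

## 1. The theorem

Let $(X,g)$ be a closed oriented Riemannian 4-manifold with scalar curvature $R$, and let $\omega\not\equiv0$ be a closed self-dual 2-form. Put
$$Z=\omega^{-1}(0),\qquad Y=X\setminus Z,\qquad \lambda=|\omega|/\sqrt2 .$$
On $Y$, the formula $\omega=\lambda g(J\cdot,\cdot)$ defines an almost complex structure $J$, with canonical bundle $K$.

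Fix a spin$^c$ structure and let $L=\det S^+$. Over $Y$ we have $S^+=E\oplus K^{-1}E$, where $\omega$ acts on the summands by $-2i\lambda$ and $2i\lambda$. Thus $E^2=L\otimes K$. Write $\psi=\alpha+\beta$ accordingly. Taubes's equations are
$$D_A\psi=0,\qquad F_A^+=r\big(q(\psi)-\tfrac i4\omega\big),\tag{SW}$$
where $q(\psi)=-\frac14\sum_{j<k}\langle\psi,e_je_k\psi\rangle\, e^j\wedge e^k$.

We regard currents as forms with distribution coefficients. A *curve* in an open set $U\subset Y$ is a current $\sum m_a[C_a]$, possibly zero, of the following kind. There is a proper $J$-holomorphic map from a Riemann surface to $U$ which is an embedding off a closed discrete set. The $C_a$ are the images of its components, and the $m_a$ are positive integers. The parametrization is unique, so being a curve is a local property.

**Theorem.** *Suppose $(A_n,\psi_n)$ solve (SW) with $r=r_n\to\infty$. After passing to a subsequence, there is a curve $T=\sum m_a[C_a]$ in $Y$, with support $C$, such that:*

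1. $\displaystyle\sum_a m_a\int_{C_a}\omega\le \frac12\,c_1(L)\cdot[\omega]-\frac1{8\sqrt2\,\pi}\int_XR\,|\omega|.$
2. *On every relatively compact open subset of $Y$, the cycle $T$ is Poincaré dual over $\mathbb Z$ to $c_1(E)$.*
3. *The sets $\Sigma_n=\alpha_n^{-1}(0)$ accumulate in $Y$ only on $C$, and every point of $C$ is a limit of points of $\Sigma_n$.*
4. *If $\omega$ vanishes transversely, then $[T]\in H_2(X,Z;\mathbb Z)$ is dual to $c_1(E)$, the cycle $T$ has intersection number $1$ with every linking 2-sphere of $Z$, and*
$$\sup_{x\in C}\operatorname{dist}(x,\Sigma_n)+\sup_{x\in\Sigma_n}\operatorname{dist}(x,C)\to0 .$$

A nonzero Seiberg–Witten invariant, taken in the chamber of $\omega$ if $b^+=1$, gives solutions for all large $r$. So this contains the main theorem of [T], both as Theorem 1.2 and in its stronger form, Theorem 2.2. As there, intersections are counted with the multiplicities $m_a$. It also gives Theorem 2.3 of [T], on arbitrary $\omega$, under a weaker hypothesis. For arbitrary $Z$ we read duality as in (2), which is what the limiting argument of [T] provides.

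### Previous proofs

Taubes proved the symplectic case in [T1] and the general case in [T]. His proof has four parts:

- pointwise bounds for $\beta$, $\nabla_A\psi$ and, with a sharp constant, $F_A^-$;
- a monotonicity formula derived from these bounds;
- a structure theory for solutions on $\mathbb C^2$, and exponential decay away from $\alpha^{-1}(0)$;
- a regularity theorem for sets with a "positive cohomology assignment", which [T] imports from the revised version of [T1].

To my knowledge this is still the simplest available proof. It is surveyed in [K] and extended to cylindrical ends by Lee [Le]. Gerig's comparison of Seiberg–Witten invariants with curve counts [G] and Shibata's recent work [Sh] also rely on Taubes's analysis. Other proofs of regularity come from Rivière–Tian [RT] and from the Almgren–Chang theory, and both are long.

### What is new

We use none of those results.

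- **Positivity (§4).** The limit current is positive by the Cayley–Hamilton identity and the div–curl lemma. The only global pointwise estimate is $|\psi|\le\text{const}$.
- **Density (§5).** One rescaling argument replaces the monotonicity formula.
- **Regularity (§6).** One integral inequality for differences of sheets gives both unique continuation and finiteness of the singular set. No rectifiability or tangent cone theory is needed.

No estimate is made near $Z$, so degenerate zeros need no separate argument. The bound (1) also removes the Weyl curvature term from Taubes's bound. It is an equality for Kähler forms, and the nonnegativity of its right side is LeBrun's inequality [LB].

Several ideas are borrowed. The curvature current, the families of discs and the induction on intersection number come from [T1]. Estimate (10) is a form of the relative Lipschitz estimate of [RT]. Identity (6) is the gauge-invariant Jacobian of Ginzburg–Landau theory; see [PPS]. The div–curl lemma is due to Murat and Tartar. The $\log\log$ estimate in §6 is modelled on the theory of quasiregular maps.

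## 2. Standard tools

Besides the Weitzenböck formula, Sobolev spaces and elliptic regularity, we use the following facts.

**(A) Primitives** [IL]. On a ball in $\mathbb R^4$, averaging the Poincaré homotopy formula gives an operator $\mathcal P$ with $d\mathcal P\xi=\xi$ for closed 2-forms $\xi$. Its kernel is $O(|x-y|^{-3})$. So it is compact on $L^2$ and bounded from $L^1$ to $L^{5/4}$.

**(B) Complex analysis in $\mathbb C^2$** [D, Ch. III]. Let $d^c=i(\bar\partial-\partial)$. A closed positive $(1,1)$-current is locally $dd^c\phi$, with $\phi\in W^{1,1}$ plurisubharmonic. If $h\not\equiv 0$ is holomorphic, then $dd^c\log|h|=2\pi\operatorname{div}h$ (Poincaré–Lelong). An analytic curve through the centre of a ball of radius $\rho$ has area at least $\pi\rho^2$ in that ball.

**(C) Measure theory** [F, 2.10.19, 2.10.25, 4.1.20, 4.1.31]. If $\mu$ is a finite measure and $\limsup_{\rho\to0}\rho^{-2}\mu(\bar B_\rho(x))\ge c>0$ on a set, that set has finite $\mathcal H^2$ measure. A set of finite $\mathcal H^2$ measure meets almost every fibre of a Lipschitz map to $\mathbb R^2$ in a finite set. A closed 2-dimensional current with measure coefficients is a multiple of $[\Sigma]$ if it is supported on a connected oriented surface $\Sigma$. It is zero if it is supported at a point.

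**(D) Local theory of $J$-holomorphic maps** [S], [MS, §2.3, §4.1].

*Discs.* Given $\varepsilon>0$, suppose $J$ is sufficiently $C^\infty$-close to $i$ on $B_4\subset\mathbb C^2$. Then there is a smooth family of $J$-holomorphic maps $\phi_{p,t}$ of the unit disc $\mathbb D$, for $|p|<1$ and $|t|<1$, with $\phi_{p,t}(0)=p$. As a function of $(p,t,\zeta)$ it is $\varepsilon$-close in $C^2$ to $p+(t\zeta,\zeta)$. (Write the equation as $\phi_{\bar\zeta}+a(\phi)\overline{\phi_\zeta}=0$. Apply the inverse function theorem to $\phi\mapsto\phi+\bar\partial^{-1}(a(\phi)\overline{\phi_\zeta})$, with $\bar\partial^{-1}$ normalized to vanish at $0$.)

*Similarity principle.* Let $u_x+Iu_y+Bu=0$, where $I,B$ are smooth real matrices and $I^2=-1$. Near a zero, $u$ is a continuous invertible matrix, intertwining $i$ and $I$, applied to a holomorphic function.

*Removal of singularities.* A continuous map of a disc that has finite area and is $J$-holomorphic off the centre is smooth and $J$-holomorphic.

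## 3. Identities

Write $\Delta=-d^*d$. Hermitian products are conjugate-linear in the first slot. We have
$$q(\psi)\cdot\psi=\tfrac12|\psi|^2\psi,\qquad \langle\psi,F\cdot\psi\rangle=4\langle q(\psi),F\rangle,\qquad q(\alpha)=\tfrac i{4\lambda}|\alpha|^2\omega .$$
For a solution of (SW), these and the Weitzenböck formula give
$$\nabla_A^*\nabla_A\psi+\tfrac R4\psi+\tfrac r4\big(|\psi|^2\psi-\lambda\alpha+\lambda\beta\big)=0,\tag{1}$$
$$|F_A^+|^2=\tfrac{r^2}8\big((\lambda-|\psi|^2)^2+4\lambda|\beta|^2\big).\tag{2}$$
Terms containing $\lambda$ are zero on $Z$.

**Energy.** Put $e=|\nabla_A\psi|^2+r^{-1}|F_A|^2$. Pair (1) with $\psi$. The last term of (1) is $\frac12F_A^+\cdot\psi$, and it contributes
$$2\langle q(\psi),F_A^+\rangle=2r^{-1}|F_A^+|^2-\tfrac12\langle iF_A,\omega\rangle .$$
Since $2|F_A^+|^2d\mathrm{vol}=|F_A|^2d\mathrm{vol}+iF_A\wedge iF_A$, we obtain
$$e\,d\mathrm{vol}=\tfrac12\, iF_A\wedge\omega-r^{-1}\,iF_A\wedge iF_A+\big(\tfrac12\Delta-\tfrac R4\big)|\psi|^2d\mathrm{vol}.\tag{3}$$

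Consider the sequence in the Theorem. At a maximum of $|\psi_n|$, (1) gives $|\psi_n|^2\le\max\lambda+r_n^{-1}\max|R|$. The first two terms on the right of (3) integrate to topological quantities, so $\int_Xe_n$ is bounded. Then (2) gives $|\psi_n|^2\to\lambda$ in $L^2(X)$, and therefore
$$\int_Xe_n\longrightarrow\pi\,c_1(L)\cdot[\omega]-\tfrac14\int_XR\lambda .\tag{4}$$

**The bundle $E$.** Let $\nabla$ be the projection of $\nabla_A$ to $E$, and let $G=iF_\nabla$. Then $G=\frac12 iF_A+\kappa$, where the smooth form $\kappa$ on $Y$ depends only on $(g,\omega)$ and its derivatives. It vanishes on standard $\mathbb C^2$. For every section $f$ of $E$,
$$D_A(\lambda^{1/2}f)=\lambda^{1/2}\textstyle\sum_ke_k\nabla_kf .$$
By the Leibniz rule, it suffices to check this for a unit section $f$ at a point where $\nabla f=0$. Put $u=\lambda^{1/2}f$. Then $q(u)=i\omega/4$ is coclosed, so at that point, in a synchronous frame,
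$$0=\sum_{j:\,j\ne k}\partial_j\langle u,e_je_ku\rangle=-2i\operatorname{Im}\langle u,e_kD_Au+\nabla_{A,k}u\rangle=2i\operatorname{Im}\langle e_ku,D_Au\rangle .$$
The $e_ku$ span $S^-$ over $\mathbb R$. Hence $D_Au=0$ there, as required.

From now on put
$$f=\lambda^{-1/2}\alpha,\qquad v=1-|f|^2,\qquad j=\operatorname{Im}(\bar f\,\nabla f).$$
Clifford multiplication kills $\Lambda^{1,0}\otimes E$ and is injective on $\Lambda^{0,1}\otimes E$. So $D_A\alpha=-D_A\beta$ gives, with a universal constant $c$,
$$\lambda^{1/2}|\bar\partial f|\le c\,|\nabla_A\beta| .\tag{5}$$
Differentiating $j$ gives
$$G+dj=i\,\nabla f\wedge\overline{\nabla f}+vG .\tag{6}$$

**Scaling.** For constants $s,\ell>0$, the substitution
$$(g,\omega,\psi,r)\mapsto(s^{-2}g,\ s^{-2}\ell^{-1}\omega,\ \ell^{-1/2}\psi,\ s^2\ell r)$$
preserves (SW) and $f$. It multiplies $e\,d\mathrm{vol}$ by $s^{-2}\ell^{-1}$.

## 4. The limit current

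We let the background vary, so that the result also applies to rescalings.

**Proposition 1.** *Let $(g_n,\omega_n)\to(g,\omega)$ in $C^\infty_{\rm loc}$ on a 4-manifold $U$, where $\omega_n$ is closed and $g_n$-self-dual and $\omega$ is nowhere zero. Let $(A_n,\psi_n)$ solve (SW) with $r_n\to\infty$. Suppose $\sup|\psi_n|$ and $\int e_n$ are bounded on compact sets. Then, along a subsequence:*

(a) *$v_n\to0$ strongly and $j_n\rightharpoonup0$ weakly in $L^2_{\rm loc}$.*

(b) *$G_n\to2\pi T$ as distributions, where $T$ is a closed positive $(1,1)$-current.*

(c) *$e_n\,d\mathrm{vol}$ converges to a measure $\mu$, and $\mu-2\pi T\wedge\omega$ is smooth.*

(d) *If $(U,g,\omega)$ is an open subset of standard $\mathbb C^2$, then $T$ is an effective divisor and $\mu=2\pi T\wedge\omega$.*

*Proof.* We drop the index $n$. All estimates are local.

(a) By (2), $r^{1/2}\beta$ and $r^{1/2}v$ are bounded in $L^2$. The energy bound also bounds $\nabla f$ in $L^2$. Project (1) to $K^{-1}E$. The covariant derivatives of this projection do not depend on $A$, so
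$$\nabla_A^*\nabla_A\beta+\tfrac r4(|\psi|^2+\lambda)\beta=O(|\nabla_A\psi|+|\psi|).$$
Pairing with $\chi\beta$, for a cutoff $\chi\geq0$, gives
$$\int\chi\big(|\nabla_A\beta|^2+\tfrac r4\lambda|\beta|^2\big)=O(\|\beta\|_{L^2})\to0 .\tag{7}$$
By (5), $\bar\partial f\to0$ in $L^2$. Now $\bar f\nabla f=-\frac12dv+ij$ is bounded in $L^2$, and $dv\rightharpoonup0$. So every weak limit of $j$ is a real 1-form with no $(0,1)$ part, and hence is zero.

(b) Put $H=r^{-1/2}G$. It is closed and bounded in $L^2$. Since $vG=(r^{1/2}v)H$, the right side of (6) is bounded in $L^1$. So along a subsequence $G+dj$, and hence $G$, converges to a closed current $2\pi T$.

It follows that $H\to0$ as distributions, and so weakly in $L^2$. By (A), $\mathcal PH\to0$ strongly in $L^2$. This gives the div–curl conclusion
$$H\wedge H=d(\mathcal PH\wedge H)\to0\quad\text{as distributions.}\tag{8}$$

The curvature equation says $iF_A^+=\frac r4v\omega+O(r|\beta|)$. By (7),
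$$H^+=\tfrac18r^{1/2}v\,\omega+o(1)\quad\text{in }L^2 .$$
Identify real $(1,1)$-forms with Hermitian $2\times2$ matrices, so that $\omega/\lambda$ is the identity $\mathbf 1$. Let $M$ be the $(1,1)$ part of $H$. Then, in $L^2$,
$$H=M+o(1),\qquad \operatorname{tr}M=\tfrac14\lambda r^{1/2}v+o(1).$$
By Cayley–Hamilton, up to errors tending to zero in $L^1$,
$$\tfrac\lambda4\,vG=(\operatorname{tr}M)M=M^2+(\det M)\mathbf 1 .$$
Here $M^2$ is the matrix square, which is nonnegative. Also $\det M\,d\mathrm{vol}=\frac12M\wedge M$ tends to zero as a distribution, by (8). Thus (6) gives
$$2\pi T=\lim\big(i\,\partial f\wedge\overline{\partial f}+4\lambda^{-1}M^2\big).$$
This is a limit of nonnegative $(1,1)$-forms.

(c) Pass to the limit in (3), using (8):
$$\mu=(2\pi T-\kappa)\wedge\omega+(\tfrac12\Delta\lambda-\tfrac14R\lambda)\,d\mathrm{vol}.$$

(d) On $\mathbb C^2$ the smooth terms in this formula vanish. On a ball, put $b_n=\mathcal P(G_n+dj_n)-j_n$. Then $db_n=G_n$, and $b_n$ is bounded in $L^{5/4}$. Trivialize $E$ so that $\nabla=d-ib_n$. Then $f_n$ is bounded in $W^{1,5/4}\cap L^\infty$.

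Along a subsequence, $b_n\rightharpoonup b$, and $f_n\to f_\infty$ weakly in $W^{1,5/4}$ and strongly in $L^5$. We have $|f_\infty|=1$ and $db=2\pi T$. Passing to the limit in $j_n=\operatorname{Im}(\bar f_ndf_n)-|f_n|^2b_n$ gives $df_\infty=ibf_\infty$.

By (B), locally $2\pi T=dd^c\phi$ with $\phi$ bounded above. So $b-d^c\phi=d\gamma$ for a real $\gamma\in W^{1,1}$. The function $h=e^{\phi-i\gamma}f_\infty$ lies in $W^{1,1}$ and satisfies
$$dh=h\,(d\phi+i\,d^c\phi)=2h\,\partial\phi .$$
Hence $h$ is holomorphic. Since $\log|h|=\phi$, we get $T=\operatorname{div}h$. ∎

## 5. Zeros carry energy

**Lemma 2.** *Let $(A,\psi)$ solve (SW) on standard $\mathbb C^2$ with $r=1$. Suppose $\psi$ is bounded and $\int_{B_\rho}e\le4\rho^2$ for all large $\rho$. Then $|\alpha|\equiv1$.*

*Proof.* The splitting of $S^+$ is parallel, so (1) gives $\Delta|\beta|^2\ge\frac12|\beta|^2$. At a maximum of $|\beta|^2-\varepsilon|x|^2$ we get $|\beta|^2\le16\varepsilon$. Letting $\varepsilon\to0$ shows $\beta=0$.

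Thus $G^+=\frac18v\omega$, and $\alpha$ is a holomorphic section of a holomorphic line bundle. By (2) and the growth bound, $\alpha\not\equiv0$. Let $\nu$ be the area measure of its zero divisor. Poincaré–Lelong and (1) give
$$\Delta\log|\alpha|=2\pi\nu-\tfrac14v,\qquad \tfrac12\Delta|\alpha|^2=|\nabla\alpha|^2-\tfrac14v|\alpha|^2 .$$
So the nonnegative function $h=\frac12(|\alpha|^2-1)-\log|\alpha|$ satisfies
$$\Delta h=|\nabla\alpha|^2+\tfrac14v^2-2\pi\nu\le2e-2\pi\nu .$$
For almost every large $\rho$, its mean $\bar h(\rho)$ over $\partial B_\rho$ therefore obeys
$$2\pi^2\rho^3\,\bar h'(\rho)\le8\rho^2-2\pi\nu(B_\rho).$$
If $\alpha$ has a zero, then $\nu(B_\rho)\ge(\pi-o(1))\rho^2$ by (B). Since $8<2\pi^2$, this forces $\bar h\to-\infty$, which is impossible.

So $\nu=0$, and $h$ is smooth, nonnegative and subharmonic, with $\bar h=O(\log\rho)$. By the mean value inequality, $h=O(\log|x|)$ at infinity. Hence $h-\varepsilon|x|^2$ has a maximum point $x_\varepsilon$, and there $\frac14v^2\le8\varepsilon$. Thus $h(x_\varepsilon)\to0$ as $\varepsilon\to0$. Since $h(x)\le h(x_\varepsilon)+\varepsilon|x|^2$, we get $h\equiv0$. ∎

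Return to the sequence on $X$. Apply Proposition 1 with $U=Y$, and fix the resulting subsequence, $T$ and $\mu$. Let $C\subset Y$ be the closed set of subsequential limits of points $x_n$ with $|f_n(x_n)|\le\frac12$.

**Proposition 3.** *If $x\in C$, then $\liminf_{\rho\to0}\rho^{-2}\mu(\bar B_\rho(x))\ge\lambda(x)$.*

*Proof.* By scaling, assume $\lambda(x)=1$. Take $x_n\to x$ as in the definition of $C$, and put
$$\theta_n(s)=s^{-2}\int_{B_s(x_n)}e_n .$$
If the claim fails, then along a diagonal subsequence there are radii $\rho_n\to0$ with $r_n\rho_n^2\to\infty$ and $\theta_n(\rho_n)<1$.

Let $s_n$ be the least $s\ge r_n^{-1/2}$ such that $\theta_n\le4$ on $[s,\rho_n]$. Then $s_n\le\rho_n/2$. After passing to a subsequence, one of two cases holds.

*Case 1: $r_ns_n^2\to\infty$.* Then $\theta_n(s_n)=4$ and $\theta_n(2s_n)\le4$. Rescale by $s_n$ in normal coordinates at $x_n$, and apply Proposition 1(d) on $B_2$. The limit measure $\mu'$ is $2\pi$ times the area measure of a divisor, and
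$$\mu'(\bar B_1)\ge4,\qquad\mu'(B_2)\le16 .$$
The divisor therefore meets $\bar B_1$. By (B), $\mu'(B_2)\ge2\pi^2>16$, a contradiction.

*Case 2: $r_ns_n^2$ is bounded.* Rescale by $r_n^{-1/2}$, so that $r=1$. On each fixed ball, $\psi_n$ is bounded and $F_{A_n}$ is bounded in $L^2$. In Coulomb gauge, $A_n$ is bounded in $W^{1,2}\subset L^4$. The Dirac equation then bounds $\psi_n$ in $W^{1,4}_{\rm loc}$, and the usual bootstrap bounds all derivatives. A subsequence converges smoothly on compact sets, modulo gauge, to a solution on $\mathbb C^2$. The limit satisfies the hypotheses of Lemma 2 but has $|\alpha(0)|\le\frac12$, a contradiction. ∎

By (C), the set $C$ has locally finite $\mathcal H^2$ measure. By Proposition 1(c), $C\subset\operatorname{supp}T$. On a compact subset of $Y\setminus C$ we have $|f_n|>\frac12$ for large $n$. There
$$G_n=-d\hat\jmath_n,\qquad\text{where }\ \hat\jmath_n=j_n/|f_n|^2=j_n+v_nj_n/|f_n|^2\rightharpoonup0 .\tag{9}$$
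Hence $C=\operatorname{supp}T$.

## 6. Regularity

This section uses no gauge theory. Let $T$ be a closed positive $(1,1)$-current on an almost complex 4-manifold, with support $C$.

Call oriented coordinates $(z,w)$ *fibred* if each map $w\mapsto(z,w)$ is $J$-holomorphic. Write $\pi(z,w)=z$, and $\pi_*$ for integration over the fibres. In such coordinates the $(1,0)$-forms are spanned by
$$\sigma=dz+a\,d\bar z,\qquad\tau=dw+b\,d\bar z,$$
where $a,b$ are smooth and $|a|<1$. In particular $i\,dz\wedge d\bar z$ is a positive multiple of $i\,\sigma\wedge\bar\sigma$. We will use the following observation twice.

$(*)$ *On an open set where $T\wedge dz\wedge d\bar z=0$, the set $C$ is a union of components of fibres.*

Indeed, positivity forces $T=\nu\, i\,dz\wedge d\bar z$ for a measure $\nu$. Then $dT=0$ says that $\nu$ is locally independent of $w$.

A *box* is a fibred chart $D\times V$, with $D$ a disc and $V\subset\mathbb C$ open, in which $C$ lies in $D\times V'$ for some compact $V'\subset V$. In a box, $\pi_*T$ is a closed 0-form, so it is a constant $Q\ge0$. We call $Q$ the *degree*. By $(*)$, a box that meets $C$ has positive degree.

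**Proposition 4.** *If $C$ has locally finite $\mathcal H^2$ measure and every box has integer degree, then $T$ is a curve.*

*Proof.* Call a point *bad* if $T$ is not a curve in any neighbourhood of it. The bad points form a closed subset of $C$. Suppose there is one. Dilate coordinates centred there, and take the discs $\phi_{p,t}$ of (D) with $\varepsilon$ small.

**Step 1. A box of least degree.** The discs give fibred coordinates in two ways. The first is
$$\Phi_{p,t}(z,w)=\phi_{p+(z,0),t}(w),\qquad |z|\text{ small}.$$
The second is the *pencil* $(t,\zeta)\mapsto\phi_{p,t}(\zeta)$, near any $(t_1,\zeta_1)$ with $\zeta_1\ne0$.

To check the second, note that $\phi_{p,t}(\zeta)-p-(t\zeta,\zeta)$ vanishes at $\zeta=0$. So its $t$-derivative is $O(\varepsilon|\zeta|)$. Use the variables $(t\zeta_1,\zeta)$ on the set
$$|t-t_1|<\delta,\qquad|\zeta-\zeta_1|<\delta|\zeta_1| .$$
There the differential of the pencil is within $O(\varepsilon+\delta)$ of $\left(\begin{smallmatrix}1&t_1\\0&1\end{smallmatrix}\right)$. For small $\delta$, the pencil therefore embeds this set, and the image contains the ball of radius $\delta|\zeta_1|/4$ about $\phi_{p,t_1}(\zeta_1)$.

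By (C), for each $p$ the set $\phi_{p,t}^{-1}(C)$ is countable for almost every $t$.

Call $(p,t,V)$ *admissible* if $V\Subset\mathbb D$ is an open neighbourhood of $0$ and $\phi_{p,t}(\partial V)$ misses $C$. By the countability just proved, every $p$ occurs in an admissible triple. For such a triple, $\Phi_{p,t}$ makes $D\times V$ a box when $D$ is small. Admissibility is an open condition on $(p,t)$. The degree is continuous in $(p,t)$, hence locally constant.

Among admissible triples with $p$ bad, choose $(p_0,t_0,V)$ of least degree $Q$.

**Step 2. A cone condition at bad points.** Let $p$ be bad and close to $p_0$, and let $|t-t_0|<\delta$, with $\delta$ small and fixed. We claim that the compact set
$$\Lambda_t=V\cap\phi_{p,t}^{-1}(C)$$
is $\{0\}$.

First, $\Lambda_t$ is connected. Otherwise, disjoint neighbourhoods of two complementary closed pieces give two boxes whose degrees are positive and sum to $Q$. The one containing $0$ contradicts minimality. For almost every $t$ the set $\Lambda_t$ is also countable, and so equals $\{0\}$.

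Now pull $T$ back by the pencil to $\{|t-t_0|<\delta\}\times(V\setminus0)$, and let $\chi\ge0$ be a cutoff there. The measure $\pi_*(\chi T)$ is carried by a null set of values of $t$. Its derivative $\pi_*(d\chi\wedge T)$ is a measure, so $\pi_*(\chi T)$ is an $L^1$ function. It is therefore zero. By $(*)$, each $\Lambda_t\setminus0$ is a union of components of $V\setminus0$. Every such component accumulates on $\partial V$, so $\Lambda_t=\{0\}$.

By the ball property in Step 1, there is now $c>0$ such that
$$\operatorname{dist}(\phi_{p,t_0}(\zeta),C)\ge c|\zeta|$$
for all bad $p$ near $p_0$ and all small $\zeta$.

From here on use the coordinates $\Phi_{p_0,t_0}$. The central fibre meets $C$ only at the origin $p_0$. So we may shrink $D$ and $V$ to small discs and keep a box of degree $Q$. For $p=(z,w)$ we have
$$\phi_{p,t_0}(\zeta)=(z,w+\zeta)+o(|\zeta|)\quad\text{as }(p,\zeta)\to(p_0,0).$$
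Taking $\zeta=w'-w$, we find that in a small enough box
$$|w'-w|\le c'|z'-z|\qquad\text{whenever $(z,w)$ is bad and $(z',w')\in C$.}\tag{10}$$
We may also assume that $T$ has finite mass in the box, that $a,b$ are Lipschitz, that $\sup|a|<1$, and that $\operatorname{diam}V<e^{-1}$.

**Step 3. The sheets.** Let $C_z\subset V$ be the fibre of $C$ over $z$. It is nonempty since $Q>0$. Let $S\subset D$ be the projection of the bad set. It is closed and contains $0$. By (10), $C_z$ is a single point for $z\in S$.

Over $D\setminus S$, the current $T$ is a curve, with parametrization $\varphi$. No component lies in a fibre: it would be compact, with $w$ a nonconstant holomorphic function on it. Since $J$ preserves $\ker d\pi$, the function $u=\pi\circ\varphi$ satisfies $u_x+Iu_y=0$ for a smooth complex structure $I$.

Apply the similarity principle to $u-z_0$ and to $u_x$. It shows that the critical points of $u$ are isolated. It also shows that $|u-z_0|\asymp|\zeta|^d$ in a local parameter at any preimage of $z_0$, where $d\le Q$ is the local degree.

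So there is a set $B$, closed and discrete in $D\setminus S$, over which sheets branch or cross. Elsewhere over $D\setminus S$, the set $C$ is locally a union of at most $Q$ disjoint smooth graphs $w_k(z)$. The form $\sigma\wedge\tau$ vanishes on each graph, which means
$$\partial_{\bar z}w_k=a(z,w_k)\,\partial_zw_k-b(z,w_k).\tag{11}$$
This bounds $|dw_k|^2$ by a constant times $1+|\operatorname{Jac}w_k|$. As $T$ has finite mass, the function $\Gamma=1+\sum_k|dw_k|^2$ is integrable.

Put $m(z)=\operatorname{diam}C_z$ and $N=B\cup\{m=0\}$. For $z\notin N$, let $m_*(z)$ be the least distance between distinct points of $C_z$. Put $m_*=0$ on $N$. By (10) and the local description above, $m$ is continuous, $N$ is closed and contains $S$, and
$$m_*(z)=O(|z-z_0|^{1/Q})\quad\text{near each }z_0\in N.\tag{12}$$

**Step 4. The case $m\equiv0$.** Here $C$ is the graph of a continuous function $w_1$. We have $Qw_1=\pi_*(wT)$, so $Q\,dw_1=\pi_*(dw\wedge T)$. For a test 1-form $\xi$ on $D$, the Cauchy–Schwarz inequality for the positive current $T$ gives
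$$\Big|\int T\wedge dw\wedge\pi^*\xi\Big|^2\le c\int|\xi|^2\,T\wedge i\,dz\wedge d\bar z=2cQ\,\|\xi\|_{L^2}^2 .$$
So $w_1\in W^{1,2}$. The identity $\pi_*(T\wedge\sigma\wedge\tau)=0$ says that $w_1$ solves the elliptic equation (11). Hence $w_1$ is smooth, and $T=Q[C]$ by (C). This contradicts the badness of $p_0$.

**Step 5. If $m\not\equiv0$, then $N$ is finite near $0$.** Off $N$, for each ordered pair of distinct sheets write locally
$$\ell=\log(w_k-w_l)=u+i\theta .$$
Then $u<-1$. Subtracting the equations (11) and dividing by $w_k-w_l$ gives
$$|\ell_{\bar z}|\le(\sup|a|)\,|\ell_z|+c\,\Gamma^{1/2}.$$
Since $*(du\wedge d\theta)=|\ell_z|^2-|\ell_{\bar z}|^2$, it follows that
$$|d\ell|^2\le c_1*(du\wedge d\theta)+c_2\Gamma .$$

Let $\chi$ be a nondecreasing, piecewise smooth Lipschitz function on $(-\infty,-1]$ that vanishes near $-\infty$. Sum over ordered pairs to obtain the single-valued form $\Theta=\sum\chi(u)\,d\theta$. It vanishes near $\{m=0\}$ and lies in $L^2$. Off $N$ its derivative is $\sum\chi'(u)\,du\wedge d\theta$, which lies in $L^1$.

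The remaining points of $N$ are isolated. They contribute nothing to Stokes' formula, because they can be cut off by functions with bounded Dirichlet integral and shrinking support. So for every cutoff $\eta\ge0$ on $D$,
$$\int\eta^2\sum\chi'(u)|d\ell|^2\le c\int\sum\Big(\eta\,|d\eta|\,\chi(u)\,|d\ell|+\eta^2\chi'(u)\,\Gamma\Big),\tag{13}$$
with $c$ independent of $\chi$ and $\eta$. We use (13) twice, with a parameter $s\to\infty$.

*First take $\chi(u)=(|u|^{-1}-s^{-1})_+$.* Then $\chi^2\le\chi'\le1$. By Cauchy–Schwarz, the left side of (13) is bounded independently of $s$. That side dominates the $\eta^2$-weighted Dirichlet integral of
$$\min\{\log\log(1/m),\ \log s\}.$$
As $m\not\equiv0$, these functions are uniformly bounded on some open set. The Poincaré inequality now gives $\log\log(1/m)\in W^{1,2}_{\rm loc}(D)$. Such a function is bounded on almost every small circle about any given point. Since $m$ is continuous and $B$ is countable, almost every such circle misses $N$.

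*Next take $\chi(u)=(u+s)_+$.* By the previous paragraph, we can choose $\eta$ equal to $1$ on a disc $D'$ about $0$, with $d\eta$ supported off $N$. The function $U_s=\max\{\log m_*,-s\}$ is locally Lipschitz, and (13) gives
$$\int_{D'}|dU_s|^2\le c_3(1+s).$$
Take any $k$ points of $N\cap D'$. Surround them by disjoint discs in $D'$ whose boundaries miss $N$. On these boundaries $U_s=O(1)$. By (12), $U_s=-s$ within distance $e^{-Qs-O(1)}$ of each centre. So each disc contributes at least
$$\frac{2\pi(s-O(1))^2}{Qs+O(1)}$$
to the Dirichlet integral. Letting $s\to\infty$ gives $2\pi k/Q\le c_3$. Thus $N\cap D'$ is finite.

**Step 6. Filling the punctures.** Over a small punctured disc about $0$, the set $C$ is now a finite unbranched cover. The projection is quasiconformal on each sheet, because $\sup|a|<1$. So each component is conformally a punctured disc. It has finite area, and it tends to $p_0$ at the puncture by (10). By (D) it extends to a $J$-holomorphic disc.

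Subtract these discs from $T$, with their multiplicities. The difference is closed and supported at $p_0$, so it vanishes by (C). Hence $p_0$ is not bad, a contradiction. ∎

## 7. Proof of the Theorem

Let $T$, $\mu$ and $C=\operatorname{supp}T$ be as in §5.

**$T$ is a curve.** We know that $C$ has locally finite $\mathcal H^2$ measure. It remains to check that a box $D\times V$ has integer degree $Q$. Shrink $D$ slightly, and choose a cutoff $\chi$ on $V$ equal to $1$ near $V'$. For large $n$, the section $f_n$ has no zeros where $0<\chi<1$. In a trivialization with $\nabla=d-ib$ we have $G_n=db$ and $\hat\jmath_n=d\arg f_n-b$. Therefore
$$\int_{\{z\}\times V}(\chi G_n-d\chi\wedge\hat\jmath_n)=-\int_{\{z\}\times V}d\chi\wedge d\arg f_n=2\pi k_n .$$
Here $k_n\in\mathbb Z$ is the algebraic number of zeros of $f_n$ on the part of the fibre where $\chi=1$. It does not depend on $z$. Average over $z$ against a test function and use (9). This gives $k_n\to Q$, so
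$$k_n=Q\quad\text{for all large }n.\tag{14}$$
By Proposition 4, $T=\sum m_a[C_a]$ is a curve.

**Part 1.** The set $C$ has volume zero, so Proposition 1(c) gives
$$2\pi\sum m_a\int_{C_a}\omega=\mu(C)\le\lim\int_Xe_n .$$
Now apply (4).

**Part 3.** At a smooth point of $C$ on $C_a$, (D) provides arbitrarily small boxes with fibres transverse to $C_a$. They have degree $m_a$. By (14), $f_n$ has winding number $m_a>0$ on any fixed small meridian of $C_a$, once $n$ is large. So the smooth points, and hence all points of $C$, are limits of points of $\Sigma_n$. Conversely, $\Sigma_n$ accumulates in $Y$ only on $C$, by the definition of $C$.

**Part 2.** Triangulate $Y$ so that the 1-skeleton misses $C$ and the 2-simplices meet $C$ transversely at smooth points. Fix a finite subcomplex. For large $n$, $f_n$ has no zeros on its 1-skeleton. The class $c_1(E)$ is then represented by the cocycle that assigns to a 2-simplex the winding number of $f_n$ on its boundary. By the proof of Part 3, for large $n$ this number is the intersection number of the simplex with $\sum m_aC_a$. So the same cocycle represents the Poincaré dual of $T$.

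**Part 4.** Now $Z$ is a union of circles, and $Y$ deformation retracts onto a compact subset. So Part 2 holds in $H^2(Y;\mathbb Z)\cong H_2(X,Z;\mathbb Z)$.

Orient a small linking sphere as in [T, §2c], so that the map $\omega/|\omega|$ to the unit sphere of $\Lambda^+$ has degree $-1$. The bundle $K^{-1}\cong\omega^\perp\subset\Lambda^+$ is the pullback of $TS^2$ by this map. So $K$ has degree $2$ on the linking sphere. The bundle $L$ has degree $0$ there, because it extends over $X$. Hence $E$ has degree $1$, and this is the intersection number with $T$.

In particular $C$ meets every small linking sphere, so the closure of $C$ in $X$ is $C\cup Z$. Part 3 and the compactness of $X$ now give the stated convergence of $\Sigma_n$. ∎
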